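\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{parskip}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\cc}{\mathbb C}
\newcommand{\rr}{\mathbb R}
\newcommand{\zz}{\mathbb Z}
\newcommand{\HH}{\mathcal H}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\FF}{\mathcal F}
\newcommand{\acts}{\curvearrowright}
\newcommand{\ovt}{\mathbin{\overline{\otimes}}}
\newcommand{\norm}[1]{\left\Vert #1\right\Vert}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\supp}{supp}

\newtheorem{The}{Theorem}[section]
\newtheorem{Lem}[The]{Lemma}
\newtheorem{Prop}[The]{Proposition}
\newtheorem{Def}[The]{Definition}
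\newtheorem{Prob}{Problem}
\newtheorem{Ques}{Question}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{mainprop}[mainthm]{Proposition}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title{Strict outerness and approximately inner automorphisms\\ of arbitrary factors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\alpha$ be a continuous action of a locally compact group $G$ on a $\sigma$-finite factor $M$, and let $H$ be the subgroup of elements acting by approximately inner automorphisms. We prove that $M'\cap(M\rtimes_\alpha G)=\cc$ if and only if $M'\cap(M\rtimes_\alpha H)=\cc$. The case $H=\{1\}$ answers a question of Marrakchi and Vaes for factors of every type. We also show that the relative commutant is always carried by elements that are approximately inner up to a scaling character, and that this character cannot be removed in general.
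\end{abstract}

\section{Introduction and results}

Let $\alpha:G\acts M$ be a continuous action of a locally compact group on a factor. The crossed product $M\rtimes_\alpha G$ is generated by $M$ and by unitaries $(u_g)_{g\in G}$ implementing $\alpha$. The action is called \emph{strictly outer} when $M$ is an irreducible subfactor of it. This paper is about the following problem.

\begin{Prob}
Locate the relative commutant $M'\cap(M\rtimes_\alpha G)$ by means of the individual automorphisms $\alpha_g$, and decide when it is trivial.
\end{Prob}

If $G$ is discrete, Fourier series show that the relative commutant is spanned by the unitaries $v^*u_g$ with $\alpha_g=\Ad(v)$. For other groups an outer action may fail to be strictly outer \cite[Example 8]{MV}, and the positive results need extra hypotheses.
\begin{itemize}
\item Trace scaling flows on $\mathrm{II}_\infty$ factors are strictly outer. This is the relative commutant theorem of Connes and Takesaki \cite{CT}.
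\item Outer actions on full factors are strictly outer, by Marrakchi and Vaes \cite[Theorem A]{MV}.
\item Outer trace preserving flows with full Connes spectrum are strictly outer, by recent work of Houdayer and Marrakchi \cite[\S1.2]{HM}.
\end{itemize}
Throughout the paper, we consider the closed normal subgroup
\[H=\{g\in G\mid \alpha_g\in\overline{\Inn}(M)\},\]
where the closure is taken in the $u$-topology. The first two results above suggest the following question.

\begin{Ques}[{\cite[Question 9]{MV}}]\label{ques}
Is $\alpha$ strictly outer whenever $H=\{1\}$?
\end{Ques}

The closest earlier result is due to Morando. Call $\theta\in\Aut(M)$ \emph{weakly inner} if the standard bimodule $L^2M$ is weakly contained in its twist by $\theta$.

\begin{The}[{\cite[Theorem A]{Mo}}]\label{the:morando}
If $M$ is $\sigma$-finite, then $M'\cap(M\rtimes_\alpha G)\subset M\rtimes_\alpha H_w$, where $H_w$ is the subgroup of elements acting by weakly inner automorphisms.
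\end{The}

Combining this with theorems of Connes \cite{Co} and Connes--Takesaki, Morando answered Question~\ref{ques} for type $\mathrm{II}$ factors. The type $\mathrm{III}$ case was left open, because weak innerness is then much weaker than approximate innerness. For instance, every automorphism of an injective factor is weakly inner (see \cite{Ma}), so Theorem~\ref{the:morando} gives no information on these factors.

We replace weak innerness by a condition that differs from approximate innerness by a single real parameter. It is a variant of the approximate innerness of rank $r$ of Masuda and Tomatsu \cite{MT}. Automorphisms act on $L^2M$ through their standard implementation.

\begin{Def}\label{def}
Let $\lambda>0$. An automorphism $\theta$ of $M$ is \emph{$\lambda$-approximately inner} if, for every finite set $E\subset L^2M$ of unit vectors and every $\epsilon>0$, there is a family $(y_i)$ in $M$ with $\sum_i y_i^*y_i\le1$ and $\lambda\sum_i y_iy_i^*\le1$ such that, for all $\xi\in E$,
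\[\sum_i\norm{y_i\xi}^2>1-\epsilon\qquad\text{and}\qquad\sum_i\Vert y_i\xi-\lambda^{1/2}\theta(\xi)y_i\Vert^2<\epsilon.\]
\end{Def}

By Proposition~\ref{prop:approx}, $1$-approximately inner means approximately inner, and $\lambda$-approximately inner implies weakly inner. So our first theorem contains Theorem~\ref{the:morando}. In all the statements, $G$ is an arbitrary locally compact group and $M$ is a $\sigma$-finite factor of any type.

\begin{mainthm}\label{thm:A}
Let $S$ be the smallest closed subgroup of $G$ with $M'\cap(M\rtimes_\alpha G)\subset M\rtimes_\alpha S$. There is a continuous homomorphism $\chi:S\to\rr_+^*$ such that $\alpha_g$ is $\chi(g)$-approximately inner for every $g\in S$. In particular, $\ker\chi\subset H$. Moreover, $\chi(g)=1$ in each of the following cases:
\begin{enumerate}
\item $g$ is central in $S$;
\item $S$ is a Lie group and all eigenvalues of $\Ad(g)$ on its Lie algebra have modulus one.
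\end{enumerate}
\end{mainthm}

The character $\chi$ plays no role in the question of strict outerness.

\begin{mainthm}\label{thm:B}
The action $\alpha$ is strictly outer if and only if its restriction to $H$ is strictly outer.
\end{mainthm}

Taking $H=\{1\}$, we get a complete answer to Question~\ref{ques}.

\begin{maincor}\label{cor:C}
If $\alpha_g\notin\overline{\Inn}(M)$ for all $g\neq1$, then $M'\cap(M\rtimes_\alpha G)=\cc$.
\end{maincor}

The proof does not use the Connes--Takesaki theorem, which it recovers for factors. In many cases Theorem~\ref{thm:A} also locates the relative commutant inside $H$.

\begin{maincor}\label{cor:D}
The inclusion $M'\cap(M\rtimes_\alpha G)\subset M\rtimes_\alpha H$ holds if $G$ is abelian, or compact, or a nilpotent or semisimple Lie group. It also holds for arbitrary $G$ if $H$ is discrete.
\end{maincor}

One might hope that this inclusion always holds. It does not, so the character in Theorem~\ref{thm:A} is necessary.

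\begin{mainprop}\label{prop:E}
There is an action of a Lie group $G=(\rr\times\mathbb T^2)\rtimes\zz$ on the hyperfinite $\mathrm{II}_\infty$ factor $M$ such that $M'\cap(M\rtimes_\alpha G)\not\subset M\rtimes_\alpha H$.
\end{mainprop}

We do not know whether such an example exists with $G$ connected.

The main step towards Theorem~\ref{thm:A} is a computation of the modular group $\sigma$ of a dual weight on the relative commutant. It is always the dual action of a character.

\begin{mainthm}\label{thm:F}
There is a continuous homomorphism $\kappa:S\to\rr_+^*$ such that, on $M'\cap(M\rtimes_\alpha G)$, the automorphism $\sigma_t$ agrees with the automorphism $au_g\mapsto\kappa(g)^{it}au_g$ of $M\rtimes_\alpha S$. Moreover, $\kappa(g)=1$ in the two cases listed in Theorem~\ref{thm:A}.
\end{mainthm}

Here is the idea. Write an element $T$ of the relative commutant formally as $\int T_g\,dg$ with $T_g\in Mu_g$. We have $xT=\alpha_g(T)x$ for $x\in Mu_g$, which is the braided commutativity of Yetter--Drinfeld algebras (see \cite{ET}). Together with the KMS condition, it gives $\sigma_i(T)_g=\alpha_{g^{-1}}(T)_g$. Iterating this formula bounds the modular spectrum, and Theorem~\ref{thm:F} follows. The formula is a non-abelian counterpart of the resonance property of \cite{HM}, which itself grew out of the proof in \cite{CT}. We also take from \cite{HM} the idea of playing such an identity against the group structure of a joint spectrum. The use of $L^\infty(G)$ as a maximal abelian algebra of intertwiners comes from \cite{MV}, and our averaging arguments are in the spirit of the smoothing in \cite{Mo}. For Theorem~\ref{thm:B}, we show that ergodicity of the dual action of $\chi$ forces $S$ to be abelian.

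\section{Preliminaries}

We fix a faithful normal state $\phi$ on $M$ and a left Haar measure $\mu$ on $G$, written $ds$ in integrals. The modular function is $\delta$, so that $\mu(Ag)=\delta(g)\mu(A)$. For a faithful normal state $\psi$, the vector $\psi^{1/2}\in L^2M$ satisfies $\theta(\psi^{1/2})=(\psi\circ\theta^{-1})^{1/2}$.

\paragraph*{Crossed products.}
We write $N=M\rtimes_\alpha G$ and $C=M'\cap N$. The algebra $N$ acts on $\HH=L^2(G,L^2M)$ by
\[(a\xi)(s)=\alpha_{s^{-1}}(a)\xi(s),\qquad(u_g\xi)(s)=\xi(g^{-1}s).\]
It commutes with the right action $(\xi b)(s)=\xi(s)b$ of $M$. It also commutes with the unitaries $(\rho_g\xi)(s)=\delta(g)^{1/2}\alpha_g(\xi(sg))$. Functions on $G$ act on $\HH$ by multiplication, and the $\rho_g$ induce the right translations of $L^\infty(G)$. For $x\in N$ and $k\in C_c(G)$ we put
\[\alpha_g(x)=u_gxu_g^*,\qquad\alpha_k(x)=\int k(h)\alpha_h(x)\,dh.\]
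These maps preserve $C$.

Let $\QQ$ be the von Neumann algebra generated by $C$ and $L^\infty(G)$. It commutes with both actions of $M$. An operator commuting with $L^\infty(G)$ and with both actions of $M$ is central in $M\ovt L^\infty(G)$. Since $M$ is a factor, $L^\infty(G)$ is therefore maximal abelian in $\QQ$.

\paragraph*{Supports.}
The facts in this paragraph can be found in \cite[\S\S2--3]{BB} and \cite{NT}. Let $A(G)=L(G)_*$ be the Fourier algebra \cite{Ey}. Let $\mathbf W$ be the unitary on $\HH\otimes L^2(G)$ given by the function $s\mapsto 1\otimes\lambda_s$, where $(\lambda_s)$ is the left regular representation. Each $f\in A(G)$ defines a normal map $m_f(x)=(\id\otimes f)(\mathbf W(x\otimes1)\mathbf W^*)$ on $N$, of norm at most $\norm f_{A(G)}$. It satisfies $m_f(au_g)=f(g)au_g$ and preserves $C$. The \emph{support} of $x\in N$ is the closed set of all $g\in G$ such that $m_f(x)\ne0$ whenever $f(g)\neq0$.
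\begin{itemize}
\item Only $0$ has empty support, and $\supp m_f(x)\subset\supp f\cap\supp x$. If $\supp x$ is compact and $f=1$ near it, then $m_f(x)=x$.
\item We have $\supp x^*=(\supp x)^{-1}$ and $\supp\alpha_h(x)=h(\supp x)h^{-1}$. For compact supports, $\supp(xy)\subset\supp x\cdot\supp y$.
\item For a closed subgroup $G'$, we have $x\in M\rtimes_\alpha G'$ if and only if $\supp x\subset G'$, if and only if $x$ commutes with $L^\infty(G'\backslash G)$.
\end{itemize}
So the group $S$ of Theorem~\ref{thm:A} exists: it is the closed subgroup generated by the supports of the elements of $C$. It is normal in $G$.

\paragraph*{The dual weight.}
We use \cite{Ha78} and \cite[\S VIII.3 and \S X.1]{Ta}. The GNS map $\Lambda$ of the dual weight of $\phi$ takes values in $\HH$. If $y:G\to M$ is compactly supported and $*$-strongly continuous, and $\tilde y=\int u_sy(s)\,ds$, then $\Lambda(\tilde y)(s)=y(s)\phi^{1/2}$.

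For a faithful normal state $\psi$, let $\Delta_{\psi,\phi}$ be the relative modular operator, so that $\Delta_{\psi,\phi}^{1/2}a\phi^{1/2}=\psi^{1/2}a$. Define a positive operator $\nabla_\psi$ on $\HH$ by $(\nabla_\psi^{it}\xi)(s)=\Delta^{it}_{\psi\circ\alpha_s,\phi}\xi(s)$. It commutes with $L^\infty(G)$, and
\begin{equation}\label{eq:nabla}
\nabla_\psi^{it}=[D\psi:D\phi]_t\nabla_\phi^{it},\qquad u_h^*\nabla_\psi u_h=\nabla_{\psi\circ\alpha_h}.
\end{equation}
The modular operator of the dual weight is $\delta\nabla_\phi$, and its modular group is given by
\begin{equation}\label{eq:sigma}
\sigma_t(a)=\sigma_t^\phi(a),\qquad\sigma_t(u_g)=\delta(g)^{it}u_g[D(\phi\circ\alpha_g):D\phi]_t.
\end{equation}
Hence $\sigma$ preserves $C$ and commutes with the maps $m_f$. On $C$, it also commutes with the maps $\alpha_g$.

The \emph{spectrum} of $T\in C$ will mean its Arveson spectrum for $\sigma$, normalized so that $\sigma_t(T)=e^{irt}T$ corresponds to $\{r\}$. If $T$ has compact spectrum, it is entire for $\sigma$. For all $x$ in the domain of $\Lambda$ we then have
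\[\Lambda(xT)=R(T)\Lambda(x),\qquad\text{where }R(T)=J\sigma_{i/2}(T)^*J\]
and $J$ is the modular conjugation of the dual weight. The map $R$ is injective, and
\begin{equation}\label{eq:R}
R(T^*)^*=R(\sigma_{-i}(T)).
\end{equation}

\paragraph*{Local structure of locally compact groups.}
By the local splitting theorem of Iwasawa and Glu\v skov (see \cite{HoMo}), there are a connected Lie group $L$, a compact subgroup $K<G$, and a continuous open homomorphism $p:L\times K\to G$ with discrete kernel, which is the inclusion on $K$. When $G$ is a Lie group, we take for $L$ its identity component and $K=\{1\}$.

Let $O\subset L$ be any relatively compact symmetric open neighborhood of $1$, small enough for $p$ to be injective on $O\times K$. For $f_1\in C_c^\infty(O)$ and $f_2\in A(K)$, we view $f_1\otimes f_2$ as a function on $G$ through $p$. Write $X^\beta$ for the monomials in a basis of right invariant vector fields on $L$.

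\begin{Lem}\label{lem:sobolev}
There are an integer $d$, depending only on $L$, and a constant $c_O$ such that
\[\norm{f_1\otimes f_2}_{A(G)}\le c_O\norm{f_2}_{A(K)}\sum_{|\beta|\le d}\Vert X^\beta f_1\Vert_{L^1(L)}.\]
\end{Lem}

\begin{proof}
A local parametrix for a large power of an elliptic operator gives fixed functions $E_\beta\in C_c(O)$ with $f_1=\sum_\beta E_\beta*X^\beta f_1$. This is a finite sum, of order depending only on $\dim L$. Write $f_2=e*e'$ with $\norm e_2\norm{e'}_2=\norm{f_2}_{A(K)}$. Then
\[f_1\otimes f_2=\sum_\beta(E_\beta\otimes e)*(X^\beta f_1\otimes e'),\]
and this identity also holds in $G$, up to the normalization of Haar measures. Since $\norm{\eta*\eta'}_{A(G)}\le\norm\eta_2\norm{\check\eta'}_2$, where $\check\eta'(s)=\eta'(s^{-1})$, we get the estimate with $L^2$-norms of derivatives. Sobolev's inequality turns them into $L^1$-norms, at the cost of $\dim L$ more derivatives.
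\end{proof}

\paragraph*{Approximate innerness.}
We need the following theorem of Haagerup.

\begin{The}[{\cite[Theorem 2.3]{Ha89}}]\label{the:haagerup}
For all $n\geq1$ and $\epsilon>0$ there is $\epsilon'>0$ with the following property. Let $\xi_1,\dots,\xi_n,\eta_1,\dots,\eta_n$ be unit vectors in a normal $M$-bimodule. Suppose that a family $(a_i)$ in $M$ satisfies $\sum_ia_i^*a_i=\sum_ia_ia_i^*=1$ and $\sum_i\norm{a_i\xi_k-\eta_ka_i}^2<\epsilon'$ for all $k$. Then there is a unitary $u\in M$ with $\norm{u\xi_k-\eta_ku}<\epsilon$ for all $k$.
\end{The}

\begin{Prop}\label{prop:approx}
An automorphism $\theta$ is $1$-approximately inner if and only if $\theta\in\overline{\Inn}(M)$. If $\theta$ is $\lambda$-approximately inner for some $\lambda$, then it is weakly inner.
\end{Prop}

\begin{proof}
Recall that $\Ad(u_i)\to\theta$ in the $u$-topology if and only if $\norm{u_i\xi-\theta(\xi)u_i}\to0$ for all $\xi\in L^2M$. So an approximately inner automorphism is $1$-approximately inner.

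Conversely, take $(y_i)$ as in Definition~\ref{def} with $\lambda=1$. After multiplying by a scalar close to $1$, we may assume that $a=\sum y_i^*y_i$ and $b=\sum y_iy_i^*$ have norm less than $1$. For each word $w=(i_1,\dots,i_n)$ with $n\ge0$, put
\[z_w=(1-b)^{1/2}y_{i_n}^*\cdots y_{i_1}^*(1-a)^{1/2}.\]
The map $\Psi(x)=\sum y_ixy_i^*$ has norm less than $1$, so $\sum_{n\geq 0}\Psi^n(1-b)=1$. Thus $\sum_wz_w^*z_w=1-a$. In the same way, $\sum_wz_wz_w^*=1-b$. For $\xi\in E$, both
\[\sum_w\norm{z_w\xi}^2=1-\sum_i\norm{y_i\xi}^2\qquad\text{and}\qquad\sum_w\norm{\theta(\xi)z_w}^2=1-\sum_i\norm{\theta(\xi)y_i}^2\]
are small with $\epsilon$. Theorem~\ref{the:haagerup}, applied to the union of the two families, shows that $\theta\in\overline{\Inn}(M)$.

Now let $\lambda$ be arbitrary, $x,x'\in M$ and $\xi\in L^2M$. Since $\theta(x)\theta(\xi)=\theta(x\xi)$, we have $\sum_i\norm{\theta(x)y_i\xi-y_ix\xi}^2\to0$ as $E$ increases and $\epsilon\to0$. Hence $\sum_i\langle\theta(x)y_i\xi x',y_i\xi\rangle\to\langle x\xi x',\xi\rangle$, which is the required weak containment.
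\end{proof}

\section{Proof of the theorems}

Since $S$ is normal in $G$, its modular function is the restriction of $\delta$. By \eqref{eq:sigma}, replacing $G$ by $S$ changes neither $C$ nor the action of $\sigma$ on $C$. \emph{Until the end of the proof of Theorem~\ref{thm:B}, we therefore assume that $G=S$.}

\begin{Lem}\label{lem:factor}
The algebra $\QQ$ is a factor. If $T,T'\in C$ are nonzero, then $Tm_f(T')\ne0$ for some $f\in A(G)$.
\end{Lem}

\begin{proof}
The center of $\QQ$ is $L^\infty(G)\cap C'$, which is invariant under right translations. By the Takesaki--Tatsuuma theorem \cite{TT}, it equals $L^\infty(G'\backslash G)$ for a closed subgroup $G'$. Then $C\subset M\rtimes_\alpha G'$, so $G'=G$.

Suppose that $Tm_f(T')=0$ for all $f$. Then $(T\otimes1)\mathbf W(T'\otimes1)=0$, and slicing gives $TL^\infty(G)T'=0$. The projection onto the closed span of $L^\infty(G)T'\HH$ lies in $\QQ$ and commutes with $L^\infty(G)$, so it lies in $L^\infty(G)$. It also commutes with the $\rho_g$, so it equals $1$. Hence $T=0$, a contradiction.
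\end{proof}

Let $\Sigma\subset G\times\rr$ be the \emph{joint spectrum} of $C$. It is the set of all $(g,r)$ such that, for all neighborhoods $U$ of $g$ and $I$ of $r$, some nonzero element of $C$ has support in $U$ and spectrum in $I$.

\begin{Lem}\label{lem:Sigma}
The set $\Sigma$ is a closed subgroup, and its projection to $G$ is dense. If $T\in C$ has compact support and $r$ is in its spectrum, then $(g,r)\in\Sigma$ for some $g\in\supp T$.
\end{Lem}

\begin{proof}
Clearly $\Sigma$ is closed and contains $(1,0)$. Taking adjoints shows that it is symmetric. The maps $m_f$ do not increase supports or spectra, so Lemma~\ref{lem:factor} shows that $\Sigma$ is closed under products.

Suppose that the last assertion fails. By compactness, there are open sets $U_1,\dots,U_n$ covering $\supp T$ and a neighborhood $I$ of $r$ such that no nonzero element of $C$ has support in some $U_j$ and spectrum in $I$. Choose $f_j\in A(G)$ supported in $U_j$, with $\sum f_j=1$ near $\supp T$. Choose $k\in L^1(\rr)$ whose Fourier transform is supported in $I$ and does not vanish at $r$. Then $T_1=\int k(t)\sigma_t(T)\,dt$ is nonzero, while $T_1=\sum_jm_{f_j}(T_1)=0$. This is absurd.

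Applying the last assertion to the elements $m_f(T)$, we see that the closure of the projection of $\Sigma$ contains the support of every $T\in C$. It is a closed subgroup, so it equals $G$.
\end{proof}

We now give a precise form to the formula $\sigma_i(T)_g=\alpha_{g^{-1}}(T)_g$. Let $\FF$ be the space of compactly supported functions $F$ on $G\times G$ such that $h\mapsto F(\cdot,h)$ is a continuous map from $G$ to $A(G)$. For $F\in\FF$ and $x\in N$, put
\[\Phi_F(x)=\int m_{F(\cdot,h)}(\alpha_h(x))\,dh,\qquad F^\sharp(g,h)=F(g,gh).\]
The map $\Phi_F$ is normal, with norm at most $\int\norm{F(\cdot,h)}_{A(G)}dh$. It preserves $C$ and commutes with $\sigma$ on $C$.

\begin{Lem}\label{lem:twist}
Suppose that $F$ and $F^\sharp$ belong to $\FF$, and that $T\in C$ has compact spectrum. Then $\sigma_i(\Phi_F(T))=\Phi_{F^\sharp}(T)$.
\end{Lem}

\begin{proof}
Fix $k\in C_c(G)$ and put $k_w(s)=k(s^{-1}w)$ for $w\in G$. For $x\in N$, consider
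\[R_k(x)=\int\alpha_w(x)k_w\,dw,\qquad R_k'(x)=\int k_w\alpha_w(x)\,dw=R_{\bar k}(x^*)^*.\]
We regard these as sesquilinear forms on the compactly supported vectors of $\HH$. For two such vectors the integrals run over a compact set, and their values are normal functionals of $x$.

Let $T_0\in C$ have compact spectrum, and let $y:G\to M$ be compactly supported and $*$-strongly continuous. Since $\alpha_k(T_0)$ commutes with $M$,
\[\tilde y\,\alpha_k(T_0)=\int\alpha_s(\alpha_k(T_0))\,u_sy(s)\,ds=\int\alpha_w(T_0)\,\widetilde{k_wy}\,dw.\]
We apply $\Lambda$, which is a closed map, and obtain $R(\alpha_k(T_0))=R_k(T_0)$. Together with \eqref{eq:R}, this gives
\begin{equation}\label{eq:forms}
R_k(T_0)=R(\alpha_k(T_0)),\qquad R_k'(T_0)=R(\sigma_{-i}(\alpha_k(T_0))).
\end{equation}

Next we claim that $R_k(\Phi_F(x))=R_k'(\Phi_{F^\sharp}(x))$ for every $x\in N$. By normality, we may take $x=au_g$. Using $k_wu_v=u_vk_{v^{-1}w}$ for $v\in G$, we find
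\begin{align*}
R_k(\Phi_F(x))&=\iint F(hgh^{-1},h)\,\alpha_{wh}(x)\,k_w\,dw\,dh,\\
R_k'(\Phi_{F^\sharp}(x))&=\iint F(hgh^{-1},hg)\,\alpha_{wh}(x)\,k_{whg^{-1}h^{-1}}\,dw\,dh.
\end{align*}
The substitution $(w,h)\mapsto(whg^{-1}h^{-1},hg)$ preserves $wh$ and $hgh^{-1}$. It also preserves the measure, since the two variables contribute the factors $\delta(g)^{-1}$ and $\delta(g)$. This proves the claim.

By the claim, \eqref{eq:forms} and the injectivity of $R$, we have $\alpha_k(\Phi_F(T))=\alpha_k(\sigma_{-i}(\Phi_{F^\sharp}(T)))$. We conclude by letting $k$ run through an approximate identity.
\end{proof}

Iterating Lemma~\ref{lem:twist} bounds $\Sigma$. We keep the notation $p,L,K,O,d$ of Lemma~\ref{lem:sobolev}, and fix a norm on the Lie algebra of $L$.

\begin{Lem}\label{lem:growth}
Suppose that $g_0\in G$ commutes with $K$ and satisfies $g_0p(l,1)g_0^{-1}=p(\tau(l),1)$ for all $l\in L$, where $\tau$ is an automorphism of $L$ with differential $\tau_*$. Put
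\[b=\max\Big(1,\ \sup_{l\in O}\norm{\Ad(l)\tau_*}\Big).\]
If $(g,r)\in\Sigma$ and $g\in p(O\times K)g_0$, then $r\ge-d\log b$.
\end{Lem}

\begin{proof}
Let $\epsilon>0$. Take a nonzero $T\in C$ with compact support in $p(O\times K)g_0$ and spectrum in $[r-\epsilon,r+\epsilon]$. Choose $f_1\in C_c^\infty(O)$ such that the function $f(p(l,q)g_0)=f_1(l)$, extended by zero, equals $1$ near $\supp T$.

Consider the functions $k=k_1\otimes k_2$, where $k_1\in C_c^\infty(O)$ and $k_2$ is a coefficient of a finite dimensional unitary representation $\pi$ of $K$. They span a dense subspace of $L^1(p(O\times K))$. Since $m_f(T)=T\neq0$, we can fix one of them such that $T'=m_f(\alpha_k(T))$ is nonzero. Put
\[F_n(s,h)=f(s)k(s^nh),\qquad n\ge0.\]
Then $T'=\Phi_{F_0}(T)$ and $F_{n+1}=F_n^\sharp$. We claim that $F_n\in\FF$ and that, for some polynomial $P$,
\begin{equation}\label{eq:growth}
\int\norm{F_n(\cdot,h)}_{A(G)}dh\le P(n)\,b^{dn}.
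\end{equation}

If $s=p(l,q)g_0$, then $s^n=p(w_n(l),q^n)g_0^n$, where $w_n(l)=l\,\tau(l)\cdots\tau^{n-1}(l)$. Therefore
\begin{equation}\label{eq:Fn}
F_n(s,g_0^{-n}h)=\sum_{(h_1,h_2)\in p^{-1}(h)}f_1(l)\,k_1(w_n(l)h_1)\cdot k_2(q^nh_2).
\end{equation}
This sum is locally finite in $h$. As $A(G)$ is translation invariant, Lemma~\ref{lem:sobolev} shows that $F_n\in\FF$. We estimate the two factors in \eqref{eq:Fn} separately.

For a right invariant vector field $X$ on $L$, we have
\[X\big[k_1(w_n(\cdot)h_1)\big](l)=\big((A_n(l)X)k_1\big)(w_n(l)h_1),\qquad A_n(l)=\sum_{j=0}^{n-1}(\Ad(l)\tau_*)^j.\]
On $O$, the derivatives of order $j$ of $A_n$ are $\mathcal O(n^{j+1}b^n)$. So the derivatives of order at most $d$ of $l\mapsto f_1(l)k_1(w_n(l)h_1)$ are bounded by a constant times
\[(n+1)^{2d}\,b^{dn}\sum_{|\beta|\le d}|X^\beta k_1|(w_n(l)h_1).\]
The integral of the last sum over $h_1\in L$ is finite and independent of $n$ and $l$, by left invariance.

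The function $q\mapsto k_2(q^nh_2)$ belongs to the space $\mathcal P_n$ of polynomials of degree at most $n$ in the entries of $\pi(q)$. This space is a two-sided convolution ideal of $L^2(K)$, and its unit has $L^2$-norm $(\dim\mathcal P_n)^{1/2}$. So the $A(K)$-norm of this function is at most $\norm{k_2}_\infty(\dim\mathcal P_n)^{1/2}$, which grows polynomially in $n$. Applying Lemma~\ref{lem:sobolev} to \eqref{eq:Fn} and integrating over $(h_1,h_2)\in L\times K$, we obtain \eqref{eq:growth}.

By Lemma~\ref{lem:twist}, $\sigma_{in}(T')=\Phi_{F_n}(T)$, so $\norm{\sigma_{in}(T')}\le P(n)b^{dn}\norm T$. On the spectral subspace of $[r-\epsilon,r+\epsilon]$, the operator $\sigma_{-i}$ is bounded, with spectral radius at most $e^{r+\epsilon}$. Since $T'=(\sigma_{-i})^n(\sigma_{in}(T'))$ is nonzero, we get $e^{r+\epsilon}b^d\ge1$. Finally, let $\epsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:F}]
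Apply Lemma~\ref{lem:growth} with $g_0=1$. Since $\Sigma$ is symmetric, the part of $\Sigma$ lying over the neighborhood $p(O\times K)$ of $1$ is bounded in the $\rr$ direction. Hence the subgroup $\Sigma\cap(\{1\}\times\rr)$ is trivial. Also, the projection of $\Sigma$ to $G$ is a locally closed subgroup, so it is closed, and it equals $G$ by Lemma~\ref{lem:Sigma}. Thus $\Sigma$ is the graph of a homomorphism $\log\kappa:G\to\rr$. This homomorphism is locally bounded and has closed graph, so it is continuous.

Let $\beta_t$ be the automorphism of $N$ implemented by the function $\kappa^{it}$, so that $\beta_t(au_g)=\kappa(g)^{it}au_g$. It commutes with $\sigma$, and $\beta_t\circ m_f=m_{\kappa^{it}f}$. Suppose that $T\in C$ has compact support, on which $\log\kappa$ takes values in a compact interval $I$. The last formula shows that the spectrum of $T$ for $\beta$ is contained in $I$. So is its spectrum for $\sigma$, by Lemma~\ref{lem:Sigma}. Its spectrum for the flow $\sigma_t\beta_{-t}$ is therefore contained in $I-I$.

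By a partition of unity in $A(G)$, any compactly supported element of $C$ is a finite sum of such elements, with intervals as short as we like. So it is fixed by $\sigma_t\beta_{-t}$. For arbitrary $T\in C$, we get $m_f(\sigma_t(T)-\beta_t(T))=0$ for all compactly supported $f\in A(G)$. Hence $\sigma_t=\beta_t$ on $C$.

If $g$ is central, apply Lemma~\ref{lem:growth} with $g_0=g^{\pm1}$ and $\tau=\id$, and let $O$ shrink to $\{1\}$. This gives $\kappa(g)=1$. If $G$ is a Lie group, the same argument with $g_0=g^n$ gives
\[\kappa(g)^n\ge\max(1,\norm{\Ad(g)^n})^{-d}\qquad\text{for all }n\in\zz.\]
If the eigenvalues of $\Ad(g)$ have modulus one, then $\norm{\Ad(g)^n}$ grows polynomially in $|n|$, so $\kappa(g)=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Put $\chi=\kappa/\delta$. In the two listed cases we have $\delta(g)=1$, so $\chi(g)=1$. By Theorem~\ref{thm:F}, the unitaries $\kappa^{-it}(\delta\nabla_\phi)^{it}$ commute with $C$. They also commute with $L^\infty(G)$. In view of \eqref{eq:nabla},
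\begin{equation}\label{eq:commute}
\QQ\text{ commutes with }\chi^{-1}\nabla_\psi\text{ for every faithful normal state }\psi\text{ on }M.
\end{equation}
Fix $g\in G$, and put $c=\chi(g)$ and $\theta=\alpha_{g^{-1}}$. It is enough to show that $\theta$ is $c^{-1}$-approximately inner. Fix a finite set $E\subset L^2M$ of unit vectors and $\epsilon>0$.

\emph{Step 1.} Let $B$ be a compact neighborhood of $g$. We construct a family of norm continuous functions $z_j:G\to M$, supported in $B$, with the following properties. The formulas
\begin{equation}\label{eq:Z}
(Z\xi)_j(s)=z_j(s)\xi,\qquad(Z'\xi)_j(s)=\alpha_{s^{-1}}(\xi)z_j(s)
\end{equation}
define operators $Z,Z':L^2M\to\bigoplus_j\HH$ such that, for all $\xi\in E$,
\begin{equation}\label{eq:Zbounds}
\norm Z\le1,\qquad\norm{Z'}^2\le c+\epsilon,\qquad\norm{Z\xi}>1-\epsilon,\qquad\Vert Z'\xi-c^{1/2}Z\xi\Vert<\epsilon.
\end{equation}

Let $A$ be a compact neighborhood of $1$ such that $gA$ lies in the interior of $B$, and put $\eta=\mu(A)^{-1/2}1_A$. Since $\QQ$ is a factor, there are partial isometries $V_j\in\QQ$ with $\sum_jV_j^*V_j=1_A$ and $V_jV_j^*\le1_{gA}$. Let $V:\HH\to\bigoplus_j\HH$ be the column $(V_j)$. Operators on $\HH$ act diagonally on this direct sum. For $\xi\in L^2M$, put
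\[Y\xi=V\big(s\mapsto\eta(s)\xi\big),\qquad Y'\xi=\chi^{1/2}V\big(s\mapsto\eta(s)\chi(s)^{-1/2}\alpha_{s^{-1}}(\xi)\big).\]
Then $Y$ is a right $M$-linear isometry. The map $Y'$ is left $M$-linear, and $\norm{Y'}^2\le\sup_{gA}\chi\cdot\sup_A\chi^{-1}$. If $A$ is small enough, the pair $(Y,Y')$ satisfies the estimates \eqref{eq:Zbounds}. Moreover, \eqref{eq:commute} gives
\begin{equation}\label{eq:YY}
\nabla_\psi^{1/2}Y\phi^{1/2}=Y'\psi^{1/2}\qquad\text{for every faithful normal state }\psi.
\end{equation}

Now take $\nu\in C_c(G)$ with $\nu\geq0$ and $\int\nu=1$, and put
\[Z\xi=\int\nu(h)\,u_hY\xi\,dh,\qquad Z'\xi=\int\nu(h)\,u_hY'\alpha_{h^{-1}}(\xi)\,dh.\]
If $\nu$ is supported close enough to $1$, then \eqref{eq:Zbounds} holds and all the vectors $(Z\xi)_j$ are supported in $B$. The function $(Z\xi)_j$ is a convolution by $\nu$, so it is continuous. Its value at $s$ is a bounded right $M$-linear function of $\xi$, hence equals $z_j(s)\xi$ for some $z_j(s)\in M$, which depends norm continuously on $s$. By \eqref{eq:nabla}, \eqref{eq:YY} and the closedness of $\nabla_\phi^{1/2}$,
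\[\nabla_\phi^{1/2}Z\phi^{1/2}=\int\nu(h)\,u_h\nabla_{\phi\circ\alpha_h}^{1/2}Y\phi^{1/2}\,dh=Z'\phi^{1/2}.\]
This is the second formula of \eqref{eq:Z} for $\xi=\phi^{1/2}$. Both sides of that formula are bounded and left $M$-linear in $\xi$, so it holds for all $\xi$.

\emph{Step 2.} Choose a compact neighborhood $W$ of $1$ such that, for $\xi\in E$ and $h\in W$,
\[\norm{\alpha_h(\xi)-\xi}<\epsilon\qquad\text{and}\qquad\norm{\alpha_{hg^{-1}}(\xi)-\theta(\xi)}<\epsilon.\]
As $B$ shrinks to $\{g\}$, the measure $\mu(WB^{-1})$ tends to $\delta(g)^{-1}\mu(W)$. So we can choose $B$ such that $\norm{\alpha_v(\xi)-\theta(\xi)}<\epsilon$ for $\xi\in E$ and $v\in WB^{-1}$, and such that
\[(c+\epsilon)\,\sup_B\delta\cdot\frac{\mu(WB^{-1})}{\mu(W)}\le c':=c+2\epsilon.\]
Take $(z_j)$ from Step 1 and put $y_j(h,s)=\mu(W)^{-1/2}\alpha_h(z_j(s))$ for $(h,s)\in W\times B$. Write $\norm\cdot_2$ for the $L^2$-norm in the three variables $(j,h,s)$.

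Let $\zeta:G\to L^2M$ be continuous. Integrating first in $(j,s)$ and using $\norm Z\le1$, we get
\begin{equation}\label{eq:column}
\norm{y_j(h,s)\,\zeta(h)}_2^2\le\sup_W\norm\zeta^2.
\end{equation}
The substitution $h=vs$, for which $dh=\delta(s)\,dv$, gives
\begin{equation}\label{eq:row}
\norm{\zeta(hs^{-1})\,y_j(h,s)}_2^2\le\frac{\sup_B\delta}{\mu(W)}\int_{WB^{-1}}\norm{Z'\alpha_{v^{-1}}(\zeta(v))}^2dv\le c'\sup_{WB^{-1}}\norm\zeta^2.
\end{equation}
Let $\xi\in E$. By \eqref{eq:row}, \eqref{eq:Zbounds} and \eqref{eq:column} respectively,
\begin{align*}
\norm{(\theta(\xi)-\alpha_{hs^{-1}}(\xi))\,y_j(h,s)}_2&\le\sqrt{c'}\,\epsilon,\\
\Vert\alpha_{hs^{-1}}(\xi)\,y_j(h,s)-c^{1/2}y_j(h,s)\,\alpha_h(\xi)\Vert_2=\Vert Z'\xi-c^{1/2}Z\xi\Vert&<\epsilon,\\
\norm{y_j(h,s)\,(\alpha_h(\xi)-\xi)}_2&\le\epsilon.
\end{align*}
Also $\norm{y_j(h,s)\alpha_h(\xi)}_2=\norm{Z\xi}>1-\epsilon$.

Finally, let $(e_i)$ be an orthonormal basis of $L^2(W\times B)$, and put $y_{ij}=\iint\overline{e_i}\,y_j\in M$. By Parseval's identity, \eqref{eq:column} and \eqref{eq:row} with $\zeta$ constant give $\sum y_{ij}^*y_{ij}\le1$ and $\sum y_{ij}y_{ij}^*\le c'$. For $\xi\in E$, the other estimates give
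\[\Big(\sum\norm{y_{ij}\xi}^2\Big)^{1/2}>1-2\epsilon,\qquad\Big(\sum\Vert\theta(\xi)y_{ij}-c^{1/2}y_{ij}\xi\Vert^2\Big)^{1/2}\le(\sqrt{c'}+1+\sqrt c\,)\,\epsilon.\]
As $\epsilon$ is arbitrary, the families $((c/c')^{1/2}y_{ij})$ show that $\theta$ is $c^{-1}$-approximately inner. The inclusion $\ker\chi\subset H$ follows from Proposition~\ref{prop:approx}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The restriction of a strictly outer action to a closed subgroup is strictly outer. Conversely, assume that the restriction to $H$ is strictly outer. Then so is the restriction to $\ker\chi$. As before, we assume that $G=S$.

Let $\gamma_t$ be the automorphism of $N$ implemented by $\chi^{it}$. It preserves $C$ and commutes with all $m_f$ and $\alpha_h$. If $T\in C$ is fixed by $\gamma$, then $m_{(\chi^{it}-1)f}(T)=0$ for all $t$ and $f$. So $\supp T\subset\ker\chi$, and $T$ is a scalar. Thus $\gamma$ is ergodic on $C$. We will deduce that $G$ is abelian. Theorem~\ref{thm:A} then gives $\chi=1$, so that $\gamma$ is trivial and $C=\cc$.

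Let $k\in A(G)$ and $x\in N$ have compact supports, and let $T_0\in C$. Then
\begin{equation}\label{eq:braid}
x\,\alpha_k(T_0)=\int\alpha_h(T_0)\,m_{k_h}(x)\,dh,\qquad\alpha_k(T_0)\,x=\int m_{k^h}(x)\,\alpha_h(T_0)\,dh,
\end{equation}
where $k_h(s)=k(s^{-1}h)$ and $k^h(s)=k(sh)$. Indeed, for $x=au_g$ these are the relations $xT=\alpha_g(T)x$ and $Tx=x\alpha_{g^{-1}}(T)$, with $T=\alpha_k(T_0)$. If we replace $x$ by $m_f(x)$ with $f$ compactly supported, the integrals run over fixed compact sets and both sides become normal in $x$. This proves \eqref{eq:braid}.

Suppose that $g,g'\in G$ do not commute. Since $\Sigma$ projects onto $G$, we can take nonzero $T_0,T_0'\in C$ with compact supports as close as we like to $g$ and $g'$. Take $k\in A(G)$ with compact support close to $1$ such that $T=\alpha_k(T_0)$ and $T'=\alpha_k(T_0')$ are nonzero. Put
\[X_1=\supp T\cdot\supp k,\qquad X_2=(\supp T')^{-1}\cdot\supp k.\]
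The two formulas \eqref{eq:braid} give, for every $t\in\rr$,
\begin{equation}\label{eq:two}
\gamma_t(T)T'=\int_{X_1}\alpha_h(T_0')\,\gamma_t(m_{k_h}(T))\,dh=\int_{X_2}m_{k^h}(T')\,\gamma_t(\alpha_h(T_0))\,dh.
\end{equation}
On the disjoint union $X=X_1\sqcup X_2$, define bounded $*$-strongly continuous $C$-valued functions by
\[(A_h,B_h)=(\alpha_h(T_0'),\,m_{k_h}(T))\ \text{ on }X_1,\qquad(A_h,B_h)=(-m_{k^h}(T'),\,\alpha_h(T_0))\ \text{ on }X_2.\]
Then $\int_XA_h\gamma_t(B_h)\,dh=0$ for all $t$. The support of $B_h$ is close to $g$ for $h\in X_1$, and close to $g'^{-1}gg'\ne g$ for $h\in X_2$. If all our supports were chosen small enough, there is therefore $f\in A(G)$ with $m_f(B_h)=B_h$ on $X_1$ and $m_f(B_h)=0$ on $X_2$.

Let $e$ be the projection of $\HH\otimes L^2(X)$ onto the closed span of the vectors $h\mapsto\gamma_t(B_h)\xi$, for $t\in\rr$ and $\xi\in\HH$. This subspace is invariant under $C'\otimes1$ and under the unitaries $\chi^{it}\otimes1$. So $e$ belongs to $C\ovt B(L^2(X))$ and is fixed by $\gamma\otimes\id$. By ergodicity, $e=1\otimes e_0$. It follows that the function $h\mapsto\omega(B_h)$ lies in the range of $e_0$ for every $\omega\in C_*$. Since $m_f\circ\gamma_t$ is normal, the vectors $h\mapsto m_f(\gamma_t(B_h))\xi$ then lie in the range of $e$.

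The bounded operator $\zeta\mapsto\int_XA_h\zeta(h)\,dh$ vanishes on the range of $e$. Using \eqref{eq:two}, we conclude that
\[0=\int_XA_h\,m_f(\gamma_t(B_h))\,dh=\gamma_t(T)T'\qquad\text{for all }t\in\rr.\]
The supremum of the right supports of the $\gamma_t(T)$ is a nonzero $\gamma$-invariant projection of $C$, so it equals $1$. Hence $T'=0$, a contradiction.
\end{proof}

Corollary~\ref{cor:C} is the case $H=\{1\}$ of Theorem~\ref{thm:B}. We now drop the assumption that $G=S$.

\begin{proof}[Proof of Corollary~\ref{cor:D}]
It suffices to show that $\chi=1$. This is clear if $G$ is compact. It follows from the two cases of Theorem~\ref{thm:A} if $G$ is abelian or a nilpotent Lie group.

If $G$ is a semisimple Lie group, the Lie algebra of $S$ is semisimple too. Its inner automorphisms have finite index among all its automorphisms. So every $g\in S$ has a positive power of the form $g_1z$, where $g_1$ is in the identity component of $S$ and $\Ad(z)$ is trivial on the Lie algebra of $S$. Then $\chi(g_1)=1$ because the identity component is perfect, and $\chi(z)=1$ by Theorem~\ref{thm:A}.

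If $H$ is discrete, then $\chi$ is injective near $1$. So $S$ has no small subgroups, and is a Lie group. The differential of $\chi$ is injective and $\Ad$-invariant, so the adjoint representation of $S$ is trivial. Theorem~\ref{thm:A} again gives $\chi=1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:E}]
We use the classical algebra of the Kronecker foliation with its hyperbolic automorphism. Let $\omega=(1+\sqrt5)/2$ and $\Gamma=\zz+\omega\zz$. This is a dense subgroup of $\rr$ with $\omega\Gamma=\Gamma$. Let $M=L^\infty(\rr)\rtimes\Gamma$ be the crossed product by translations, with canonical unitaries $(v_\gamma)_{\gamma\in\Gamma}$. It is the hyperfinite $\mathrm{II}_\infty$ factor.

The group $G_0=\rr\times\widehat\Gamma\cong\rr\times\mathbb T^2$ acts on $M$ and preserves the trace: $\rr$ translates $L^\infty(\rr)$ and fixes the $v_\gamma$, while $\widehat\Gamma$ acts by the dual action. Define $\beta\in\Aut(M)$ by $\beta(f)=f(\omega^{-1}\cdot)$ and $\beta(v_\gamma)=v_{\omega\gamma}$. It multiplies the trace by $\omega$ and normalizes the action of $G_0$. We obtain an action $\alpha$ of $G=G_0\rtimes\langle\beta\rangle$. Approximately inner automorphisms preserve the trace, so $H\subset G_0$.

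By Takesaki duality for $\Gamma$, which is equivariant for the commuting action of $\rr$,
\[M\rtimes_\alpha G_0\cong\big(L^\infty(\rr)\rtimes\rr\big)\ovt B(\ell^2\Gamma)\cong B(L^2\rr)\ovt B(\ell^2\Gamma).\]
This is a type $\mathrm I$ factor, and it is normalized by $u_\beta$. So there is a unitary $w\in M\rtimes_\alpha G_0$ such that $w^*u_\beta$ commutes with $M\rtimes_\alpha G_0$. Then $w^*u_\beta$ belongs to $M'\cap(M\rtimes_\alpha G)$, but not to $M\rtimes_\alpha G_0$, which contains $M\rtimes_\alpha H$.
\end{proof}

\end{document}
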